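\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Density approximations without smoothness or ellipticity]
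{On numerical density approximations of SDEs with measurable or degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60H35, 65M12, 35Q84}
\keywords{Stochastic Differential Equations, Path Integration, Euler-Maruyama Method, Probability Density, Total Variation, Convergence}

\begin{abstract}
We study $L^1$-convergence of the densities of the Euler-Maruyama scheme, that is, of the numerical path integration method. Chen, Jakobsen and Naess proved it, uniformly on bounded time intervals and for every initial density, when the coefficients are $C^4$, globally Lipschitz and uniformly elliptic. We show that it suffices that, near each point, the coefficients are either bounded, measurable and elliptic, or Lipschitz. Under this condition the densities converge in $L^1$ whenever the scheme converges in law, and in particular whenever the equation is weakly well posed. No growth condition is imposed. Without any ellipticity, we also prove $L^1$-convergence to regular solutions for $BV$ drifts with absolutely continuous divergence and $W^{1,2}$ diffusion coefficients. An example shows that the Lipschitz condition cannot be replaced by any weaker modulus of continuity, and that the divergence condition cannot be removed. Finally we confirm that there is no general rate of convergence, even for the Ornstein-Uhlenbeck process with smooth initial densities.
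\end{abstract}
\maketitle

\section{Introduction}
In many applications of stochastic dynamics the object of interest is the probability density function (PDF) of the solution of a stochastic differential equation (SDE)
\[
 dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_0=Z.
\]
The numerical path integration method approximates this PDF by iterating the Gaussian transition kernel of the Euler-Maruyama scheme. Its error is naturally measured in $L^1$, the total variation distance between the exact and the approximate law. Convergence in this sense does not follow from convergence of the paths: the paths may converge uniformly while the densities oscillate on the scale of the time step.

Chen, Jakobsen and Naess \cite[Theorem 2.11]{CJN} used semigroup theory to prove $L^1$-convergence, uniformly on $[0,T]$ and for every initial PDF. They assume that $b$ and $\sigma$ are $C^4$ with bounded first derivatives and that $a=\sigma\sigma^T$ is uniformly elliptic. They also suggest that for unbounded coefficients there is no rate of convergence without further conditions on the initial PDF, but give no counterexample. The purpose of this paper is to show that either of their two hypotheses can be dropped, that the remaining one can be weakened, and that their suggestion about rates is correct.

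Most other work on these densities aims at rates. For smooth coefficients we refer to \cite{BT,GL}, and to \cite{BCP} for total variation estimates under H\"ormander's condition. Bounded, uniformly elliptic, H\"older continuous coefficients are treated in \cite{KM}. Measurable drifts are allowed for additive noise in \cite{BJ,JM}, and for H\"older diffusion coefficients in one dimension in \cite{Fr}. All of these results require $a$ to be both non-degenerate in some sense and at least H\"older continuous.

For rougher coefficients, the results that we know of concern other modes of convergence. The closest in the elliptic case is due to Zhang \cite{Z19}, who extended the work of Gy\"ongy and Krylov \cite{GK} by means of a discrete Krylov estimate. For measurable non-degenerate coefficients of linear growth he shows that weak uniqueness implies convergence in law, and convergence of $\E\int_0^Tf\,dt$ along the scheme for each bounded measurable $f$. This is weak $L^1$-convergence of time averages of the PDFs, whereas we need strong convergence at every time. For $\sigma=0$ and Sobolev drifts as in \cite{DL}, Euler type schemes with a regularised drift are analysed in \cite{Co,CCC}. The scheme studied here uses the point values of the coefficients.

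The approach of \cite{CJN} rests on a consistency estimate in which the coefficients are differentiated four times. We use compactness instead. In the elliptic case, Krylov's estimate and the Calder\'on-Zygmund inequality give compactness of the PDFs in space-time. The argument is an elementary relative of the localisation principle for defect measures \cite{Ge,Ta}. The $L^1$-contractivity of the scheme then gives compactness at each time.

In the degenerate case we follow the Jacobian of the scheme, viewed as a random map of the initial point. Over a time $h$, this map is a bijection up to a volume $o(h)$, and it neither separates nearby points nor brings distant points together. The last two properties come from the logarithmic functional of Crippa and De Lellis \cite{CDL}; see \cite{Z10,CJ} for its use for SDEs, and \cite{BC,Ng} for its use with weak type estimates and $BV$ fields. To handle the singular part of $Db$ we borrow the anisotropic rescaling of Bouchut \cite{Bo} and Ambrosio \cite{Am}, see also \cite{HL}.

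In summary, we obtain $L^1$-convergence, uniformly down to time zero, for elliptic equations with no continuity of the coefficients, for Lipschitz equations with no non-degeneracy, for equations that change from one type to the other, and for degenerate equations with $BV$ drift and $W^{1,2}$ noise. To our knowledge this is new already when $a$ is continuous and positive definite, and when $b$ and $\sigma$ are Lipschitz and degenerate.

\subsection*{Layout and Notation}
Section \ref{sec main} contains the assumptions and the main results. Theorems \ref{thm upgrade} and \ref{thm conv} are proved in Section \ref{sec proofs}, given an elliptic compactness result and Theorem \ref{thm BV}. These two are proved in Sections \ref{sec ell} and \ref{sec BV}, neither of which uses Theorems \ref{thm upgrade} and \ref{thm conv}. The counterexamples are in the appendices.

We identify an absolutely continuous measure with its density, and write $\norm{\cdot}_1$ for both the $L^1(\Rd)$ norm and the total variation norm. Further, $|E|$ is the Lebesgue measure of $E$, $\Ball_R=\{|x|<R\}$, and $|\cdot|$ and $\norm{\cdot}$ are the Euclidean and operator norms of a matrix. Repeated coordinate indices are summed. Filtrations satisfy the usual conditions. Constants $C$ may change from line to line and never depend on the time step.

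\section{Main Results}\label{sec main}
Let $b:\Rd\to\Rd$ and $\sigma:\Rd\to\R^{d\times m}$ be Borel functions, $a:=\sigma\sigma^T$, and $T>0$. Let $B$ be an $m$-dimensional Brownian motion and $Z$ a random variable independent of $B$. We consider
\begin{equation}\label{sde}
 dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_0=Z.
\end{equation}
For a time step $\tau\in(0,1]$ put $\kappa(t):=\tau\lfloor t/\tau\rfloor$. The Euler-Maruyama scheme $X=X^\tau$ is
\begin{equation}\label{EM}
 X_t=Z+\int_0^tb(X_{\kappa(s)})\,ds+\int_0^t\sigma(X_{\kappa(s)})\,dB_s.
\end{equation}
If $Z$ has law $u_0$, then $X_{k\tau}$ has law $\bar P_\tau^ku_0$, where
\[
 \bar P_\tau\mu:=\int_{\Rd}N\big(x+\tau b(x),\tau a(x)\big)\,\mu(dx)
\]
is the path integration operator. It is a positive contraction for $\norm{\cdot}_1$. If $a$ degenerates, $\bar P_\tau^ku_0$ may have a singular part, and this part is included in all errors below.

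We will use the following assumptions.
\medskip
\begin{itemize}
\item[\bf(A1)] Every point of $\Rd$ has a neighbourhood on which at least one of the following holds:
\begin{enumerate}[($i$)]
\item $b$ and $\sigma$ are bounded, and $a\ge\alpha I$ for some $\alpha>0$;
\item $b$ and $\sigma$ are Lipschitz.
\end{enumerate}
\smallskip
\item[\bf(A2)] $b\in BV_{loc}$, the distribution $\dv b$ belongs to $L^1_{loc}$, and $\sigma\in W^{1,2}_{loc}$.
\smallskip
\item[\bf(A3)] $Z$ has a PDF $u_0$.
\end{itemize}
\medskip
Conditions (A1) and (A2) are alternatives. Neither restricts the behaviour of the coefficients at infinity.

Our first main result says that under (A1) convergence in law already implies convergence of the PDFs.

\begin{thm}\label{thm upgrade}
Assume (A1) and (A3). Let $\tau_n\to0$ be such that $X^{\tau_n}$ converges in law in $C([0,T];\Rd)$ to a process $Y$. Then $Y$ is a weak solution of \eqref{sde}, $Y_t$ has a PDF $u(t)$ for every $t\in[0,T]$, $u\in C([0,T];L^1(\Rd))$, and
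\[
 \lim_{n\to\infty}\max_{0\le k\tau_n\le T}\norm{\bar P_{\tau_n}^ku_0-u(k\tau_n)}_1=0.
\]
If $(i)$ holds near every point, then the initial law $u_0$ may be an arbitrary probability measure, provided that the assertions about $u$ are restricted to times in $[t_0,T]$, with any $t_0>0$.
\end{thm}

We call \eqref{sde} \emph{weakly well posed} if for every starting point it has a weak solution on $[0,\infty)$ which is unique in law.

\begin{thm}[$L^1$-convergence]\label{thm conv}
Assume (A1), (A3), and that \eqref{sde} is weakly well posed. Then $Y_t$ has a PDF $u(t)$, $u\in C([0,T];L^1(\Rd))$, and
\begin{equation}\label{main}
 \lim_{\tau\to0}\ \max_{0\le k\tau\le T}\norm{\bar P_\tau^ku_0-u(k\tau)}_1=0.
\end{equation}
The last sentence of Theorem \ref{thm upgrade} applies here as well.
\end{thm}

\begin{rem}
$(a)$\quad With $\tau=t/n$ and $k=n$, \eqref{main} gives
\[
 \sup_{t\in[0,T]}\big\|\bar P^n_{t/n}u_0-u(t)\big\|_1\to0,
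\]
and signed data in $L^1$ are covered by linearity. So Theorem \ref{thm conv} contains \cite[Theorem 2.11]{CJN}, where both $(i)$ and $(ii)$ hold everywhere.
\smallskip

\noindent$(b)$\quad If there is no explosion, weak well-posedness holds for locally Lipschitz coefficients, and for locally bounded $b$ with continuous positive definite $a$ \cite[Chapters 7 and 10]{SV}.
\smallskip

\noindent$(c)$\quad For $d\ge3$, uniqueness in law can fail with measurable uniformly elliptic $a$ \cite{Na}. Theorem \ref{thm upgrade} covers this case too. If the coefficients grow at most linearly, the schemes are tight, so every sequence of time steps tending to zero has a subsequence along which the PDFs converge in $L^1$ to those of a weak solution. We do not decide whether different subsequences can have different limits.
\end{rem}

For degenerate coefficients that are not Lipschitz, the solution may concentrate on a null set. We exclude this by a weak form of the compression bound in the definition of regular Lagrangian flows \cite{Am}.

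\begin{defn}\label{def reg}
A weak solution $Y$ of \eqref{sde} on $[0,T]$ is \emph{regular} if for every $\eta>0$ there are an event $\Omega'$ with $\Prob(\Omega')\ge1-\eta$ and a constant $K$ such that
\[
 \Prob(\Omega'\cap\{Y_t\in E\})\le K|E|\qquad\text{for all $t\in[0,T]$ and all Borel sets $E$.}
\]
\end{defn}

A regular solution has a PDF at each time, and every solution with uniformly bounded PDFs is regular. For instance, such a solution exists if $b$, $\sigma$ and $u_0$ are bounded and $\frac12\partial_i\partial_ja_{ij}-\dv b$ is bounded above \cite{Fi}. If $\sigma=0$, a regular Lagrangian flow gives a regular solution for every initial PDF.

\begin{thm}[$L^1$-convergence, rough degenerate case]\label{thm BV}
Assume (A2) and (A3), and let $Y$ be a regular solution of \eqref{sde} on $[0,T]$, with PDF $u(t)$. Then $u\in C([0,T];L^1(\Rd))$ and \eqref{main} holds.
\end{thm}

\begin{rem}
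$(a)$\quad The theorem holds for every choice of Borel representatives of $b$ and $\sigma$. They need not be locally bounded.
\smallskip

\noindent$(b)$\quad By Example \ref{ex cantor}, Theorems \ref{thm upgrade} and \ref{thm conv} become false if the Lipschitz condition in $(ii)$ is replaced by any weaker modulus of continuity, and Theorem \ref{thm BV} becomes false without the condition on $\dv b$. In that example the paths of the scheme converge uniformly. By Example \ref{ex sink}, regularity of $Y$ cannot be omitted. We do not know whether the condition on $\sigma$ in (A2) is optimal.
\end{rem}

None of these theorems can be supplemented with a rate. For the Ornstein-Uhlenbeck process the error is $O(1/n)$ if $u_0$ has a first moment \cite[Proposition 2.14]{CJN}. Without such a condition we have the following result, proved in Appendix \ref{app rate}.

\begin{prop}\label{prop rate}
Let $d=1$, $b(x)=\lambda x$ with $\lambda\ne0$, $\sigma=1$, and $t>0$. For every sequence $0<\eps_n\to0$ there is a smooth PDF $u_0$, with bounded and integrable derivatives of all orders, such that
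\[
 \big\|\bar P^n_{t/n}u_0-u(t)\big\|_1\ge\eps_n\qquad\text{for all large }n.
\]
\end{prop}

\section{Proofs of Theorems \ref{thm upgrade} and \ref{thm conv}}\label{sec proofs}
We isolate a compactness property of the scheme, state it under each of the two alternatives in (A1), and then show that it is local.

\begin{defn}
A sequence of finite signed measures is \emph{$L^1$-precompact} if every subsequence has a further subsequence that converges in $\norm{\cdot}_1$ to an element of $L^1(\Rd)$. The pair $(b,\sigma)$ has \emph{property (K)} if $(\bar P_{\tau_n}^{k_n}u_0)_n$ is $L^1$-precompact whenever $u_0\in L^1(\Rd)$, $\tau_n\to0$, and $k_n\ge0$ are integers with $\sup_nk_n\tau_n<\infty$.
\end{defn}

By linearity it is enough to check (K) for PDFs $u_0$.

\begin{rem}\label{rem soft}
We will use two elementary facts.
\smallskip

\noindent$(a)$\quad A sequence $(\mu_n)$ is $L^1$-precompact if for each $\eta>0$ there is an $L^1$-precompact sequence $(\mu_n')$ with $\limsup_n\norm{\mu_n-\mu_n'}_1\le\eta$. Indeed, $(\mu_n)$ is then totally bounded, and its distance to the closed subspace $L^1$ tends to zero.
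\smallskip

\noindent$(b)$\quad Suppose that $\bar P_{\tau_n}^{k_n}u_0\to u(t)$ in $\norm{\cdot}_1$ whenever, along a subsequence, $k_n\tau_n\le T$ and $k_n\tau_n\to t$. Then the maps $t\mapsto\bar P_{\tau_n}^{\lfloor t/\tau_n\rfloor}u_0$ converge continuously to $u$ on $[0,T]$. Hence $u$ is continuous and the convergence is uniform.
\end{rem}

The next result is proved in Section \ref{sec ell}.

\begin{prop}[$L^1$-compactness]\label{prop ell}
Assume $|b|\le\Lambda$ and $\Lambda^{-1}I\le a\le\Lambda I$ on $\Rd$. Then (K) holds. Moreover, $(\bar P_{\tau_n}^{k_n}u_0)_n$ is $L^1$-precompact for every probability measure $u_0$ if $\tau_n\to0$ and $k_n\tau_n\to t\in(0,\infty)$.
\end{prop}

\begin{lem}\label{lem lip}
If $b$ and $\sigma$ are Lipschitz with compact support, then (K) holds.
\end{lem}
\begin{proof}
Since (A2) holds, by Theorem \ref{thm BV} it suffices to show that the strong solution $Y$ is regular under (A3). Let $b^n,\sigma^n$ be mollifications of the coefficients and $\Psi^n_t$ the associated flows of diffeomorphisms \cite{Ku}. Then $\Psi^n_t(Z)\to Y_t$ in probability. By It\^o's formula, with $\sigma_l^n$ the columns of $\sigma^n$,
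\[
 d\log\det\nabla\Psi_t^n=\sum_l\dv\sigma^n_l(\Psi^n_t)\,dB^l_t
 +\Big(\dv b^n-\frac12\sum_l\tr\big((\nabla\sigma_l^n)^2\big)\Big)(\Psi^n_t)\,dt.
\]
The integrands are bounded uniformly in $n$. So for $\eta>0$ there is $K$ such that all the events
\[
 \Omega_n:=\Big\{u_0(Z)\le K,\ \min_{t\le T}\det\nabla\Psi^n_t(Z)\ge1/K\Big\}
\]
have probability at least $1-\eta$. A change of variables gives $\E[\one_{\Omega_n}f(\Psi^n_t(Z))]\le K^2\int f$ for $f\ge0$. Let $W$ be a weak limit point of $\one_{\Omega_n}$ in $L^2(\Prob)$. Then $0\le W\le1$, $\E W\ge1-\eta$, and $\E[Wf(Y_t)]\le K^2\int f$ for $0\le f\in C_c$ and $t\le T$. Hence $\Omega'=\{W\ge\frac12\}$ has probability at least $1-2\eta$ and satisfies Definition \ref{def reg} with the constant $2K^2$.
\end{proof}

\begin{lem}\label{lem glue}
Assume (A1), and that $b=0$ and $a=I$ outside a ball. Then (K) holds.
\end{lem}
\begin{proof}
The coefficients are bounded. There is a finite open cover $(V_i)$ of $\Rd$, containing the exterior of a ball, such that on $V_i$ we have $(b,a)=(b^i,a^i)$ for a pair $(b^i,\sigma^i)$ with property (K). Indeed, in case $(i)$ extend $(b,a^{1/2})$ by $(0,I)$ and use Proposition \ref{prop ell}. In case $(ii)$ multiply by a cut-off function and use Lemma \ref{lem lip}. Choose $r>0$ and a Borel partition $(E_i)$ of $\Rd$ with $E_i+\Ball_r\subset V_i$. With $\bar P_{\tau,i}$ the operator of the $i$-th pair, define the contractions
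\[
 R_{\tau,l}\,\mu:=\sum_i\bar P_{\tau,i}^l(\one_{E_i}\mu).
\]
If $\tau_n\to0$ and $l_n\tau_n$ is bounded, then $(R_{\tau_n,l_n}\mu_n)$ is $L^1$-precompact whenever $(\mu_n)$ is, by contractivity and (K) for each pair.

Started from $x\in E_i$, the original chain and the $i$-th chain have the same law until they leave $V_i$. By the Burkholder-Davis-Gundy inequality, $\Prob(\sup_{t\le h}|X_t-x|\ge r)\le Ch^2$ for $h\le1$. Therefore
\[
 \norm{\bar P_\tau^l\mu-R_{\tau,l}\,\mu}_1\le C(l\tau)^2\norm{\mu}_1\qquad\text{for }l\tau\le1.
\]
Let $k_n\tau_n\le T$ and $N>T$, and write $k_n=l_{n,1}+\dots+l_{n,N}$ with integers $0\le l_{n,j}\le k_n/N+1$. Telescoping gives
\[
 \limsup_n\big\|\bar P^{k_n}_{\tau_n}u_0-R_{\tau_n,l_{n,N}}\cdots R_{\tau_n,l_{n,1}}u_0\big\|_1\le\frac{CT^2}N\norm{u_0}_1.
\]
We conclude by Remark \ref{rem soft}$(a)$.
\end{proof}

For general coefficients satisfying (A1), take $\chi\in C_c^\infty(\Rd;[0,1])$ with $\chi=1$ on $\Ball_{R+1}$, add $d$ components to the Brownian motion, and put
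\[
 b^R:=\chi b,\qquad\sigma^R:=\big(\chi\sigma,\,(1-\chi)I\big),\qquad a^R=\chi^2a+(1-\chi)^2I.
\]
This truncation preserves both $(i)$ and $(ii)$, so Lemma \ref{lem glue} applies to it. If $(i)$ holds near every point, Proposition \ref{prop ell} applies too. The truncated scheme $X^{R,\tau}$ agrees with $X^\tau$ until it leaves $\Ball_R$.

\begin{proof}[Proof of Theorem \ref{thm upgrade}]
Write $X^n=X^{\tau_n}$. By tightness, $\sup_n\Prob(\sup_{t\le T}|X^n_t|\ge R)\to0$ as $R\to\infty$. Let $k_n\tau_n\le T$ and $k_n\tau_n\to t$ along a subsequence. Comparison with $X^{R,\tau_n}$, Lemma \ref{lem glue} and Remark \ref{rem soft}$(a)$ show that $(\bar P^{k_n}_{\tau_n}u_0)$ is $L^1$-precompact. This sequence converges weakly to the law of $Y_t$. So $Y_t$ has a PDF $u(t)$ and the convergence holds in $\norm{\cdot}_1$. Remark \ref{rem soft}$(b)$ gives the assertions about $u$. For a general initial law in the elliptic case, we argue in the same way on $[t_0,T]$ with Proposition \ref{prop ell}.

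It remains to identify $Y$. By Skorokhod's representation we may assume that $X^n\to Y$ uniformly, almost surely. Fix $s\in(0,T]$ and $\eta>0$. By Lusin's theorem, $(b,a)$ is continuous on a compact set $F$ with $\Prob(Y_s\in F)>1-\eta$. Convergence in total variation gives $\Prob(X^n_{\kappa(s)}\in F)>1-\eta$ for large $n$. Hence $(b,a)(X^n_{\kappa(s)})\to(b,a)(Y_s)$ in probability. As $(b,a)$ is locally bounded, the continuous local martingales
\[
 M^n_t:=X^n_t-X^n_0-\int_0^tb(X^n_{\kappa(s)})\,ds,\qquad M^n_t(M^n_t)^T-\int_0^ta(X^n_{\kappa(s)})\,ds
\]
converge uniformly in probability to the corresponding expressions for $Y$. The limits are local martingales in the filtration of $Y$ \cite[Section IX.1]{JS}. Thus $Y$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conv}]
By Theorem \ref{thm upgrade} we need only show that $X^\tau\to Y$ in law. For fixed $R$ the schemes $X^{R,\tau}$ are tight in $C([0,\infty);\Rd)$, and by Theorem \ref{thm upgrade} each limit point $Y^R$ as $\tau\to0$ solves the truncated SDE. If a martingale problem with locally bounded coefficients is well posed, then any solution for coefficients that agree with these on a bounded open set has the same law up to the exit time from that set \cite[Theorem 10.1.1]{SV}. After conditioning on the initial point, it follows that $Y^R$ and $Y$ have the same law until they leave $\Ball_R$.

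Put $p_R:=\Prob(\sup_{t\le T}|Y_t|\ge R)$. The portmanteau theorem gives
\[
 \limsup_{\tau\to0}\Prob\Big(\sup_{t\le T}|X^{R,\tau}_t|\ge R\Big)\le p_R.
\]
Hence $\limsup_{\tau\to0}|\E F(X^\tau)-\E F(Y)|\le4p_R\sup|F|$ for every bounded continuous $F$ on $C([0,T];\Rd)$. Now let $R\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop ell}}\label{sec ell}
In this section $|b|\le\Lambda$ and $\Lambda^{-1}I\le a\le\Lambda I$. We put $p:=d+1$, $p':=1+1/d$, $D_T:=(0,T)\times\Rd$, and fix $r\in(1,p')$.

Krylov's estimate \cite[Section 2.3]{Kr} holds for every It\^o process whose drift and diffusion matrix obey these bounds. For the scheme, with any initial law, it reads
\begin{equation}\label{kry}
 \E\int_0^T|f(t,X_t)|\,dt\le C(d,\Lambda,T)\norm{f}_{L^p(D_T)}.
\end{equation}
Applying it to $s^{-1/2}X_{st}$, $t\in[0,1]$, we also get
\begin{equation}\label{kry scaled}
 \frac1s\,\E\int_0^s|f(X_t)|\,dt\le C\Big(s^{-d/2}\int_{\Rd}|f|^p\Big)^{1/p},\qquad0<s\le1.
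\end{equation}

\begin{lem}\label{lem lag}
$\E\int_0^T|a(X_{\kappa(t)})-a(X_t)|\,dt\to0$ as $\tau\to0$.
\end{lem}
\begin{proof}
We first derive a version of Zhang's estimate \cite[Theorem 1.1]{Z19}. Let $\varphi$ be the density of $N(0,2\Lambda\tau I)$ and $k\tau\le t\le(k+\frac12)\tau$. Given the past up to time $t$, the increment $X_{(k+1)\tau}-X_t$ is Gaussian, with mean of length at most $\Lambda\tau$ and covariance between $\frac\tau{2\Lambda}I$ and $\Lambda\tau I$. Its density is thus at most $C\varphi$, and $\E f(X_{(k+1)\tau})\le C\,\E(\varphi*f)(X_t)$ for $f\ge0$. Integrating over these $t$, summing over $k$ and using \eqref{kry}, we find
\begin{equation}\label{kry disc}
 \E\int_\tau^Tf(X_{\kappa(t)})\,dt\le C\norm{\varphi*f}_{L^p(\Rd)}\le C\norm{f}_{L^p(\Rd)}.
\end{equation}
By tightness, the lemma holds with $a$ replaced by any bounded continuous function $\tilde a$. By \eqref{kry} and \eqref{kry disc}, the replacement changes the upper limit by at most $C\norm{a-\tilde a}_{L^p}$, which can be made arbitrarily small.
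\end{proof}

The next lemma is the key step. It uses no continuity of $a$.

\begin{lem}\label{lem defect}
Let $z_n$ and $G^n$ tend to zero weakly in $L^{p'}(D_T)$, and let the symmetric matrix fields $F^n$ tend to zero in $L^r(D_T)$. If
\[
 \partial_tz_n-\tfrac12\partial_i\partial_j(a_{ij}z_n)=\partial_i\partial_jF^n_{ij}+\partial_iG^n_i\qquad\text{in }\mathcal D'(D_T),
\]
then $z_n\to0$ in $L^r_{loc}(D_T)$.
\end{lem}
\begin{proof}
Passing to a subsequence, we may assume that $|z_n|^r\to\psi$ weakly in $L^{p'/r}$, and we must show that $\psi=0$. Let $\chi\in C_c^\infty(D_T)$, and let $a^0$ be a constant symmetric matrix with $\Lambda^{-1}I\le a^0\le\Lambda I$. By the product rule,
\[
 \big(\partial_t-\tfrac12a^0_{ij}\partial_i\partial_j\big)(\chi z_n)
 =\partial_i\partial_j\big(\tfrac12(a_{ij}-a^0_{ij})\chi z_n+\chi F^n_{ij}\big)+\partial_iH^n_i+H_0^n.
\]
Here $H^n_0,\dots,H_d^n$ are linear combinations of $z_n,F^n,G^n$ with fixed bounded coefficients supported in $\supp\chi$. They therefore tend to zero weakly in $L^r$.

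Convolve with the fundamental solution $\Gamma$ of the operator on the left. Since $\Gamma$ and $\nabla_x\Gamma$ belong to $L^1_{loc}(\R^{1+d})$, convolution with them is compact on $L^r(\supp\chi)$. So the contribution of the $H_i^n$ tends to zero in that space. The parabolic Calder\'on-Zygmund inequality \cite[Appendix]{SV} says that $f\mapsto\partial_i\partial_j(\Gamma*f)$ is bounded on $L^r(\R^{1+d})$. Hence, with $C_0=C_0(d,r,\Lambda)$,
\[
 \norm{\chi z_n}_{L^r}\le C_0\norm{\,|a-a^0|\chi z_n}_{L^r}+o(1).
\]
In the limit, $\int|\chi|^r\psi\le C_0^r\int|\chi|^r|a-a^0|^r\psi$. As $\chi$ is arbitrary, $\psi\le C_0^r|a-a^0|^r\psi$ a.e. Thus $\psi=0$ a.e.\ on $\{|a-a^0|<1/C_0\}$, and finitely many such sets cover $D_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop ell}]
Let $u_0$ be a probability measure, $\tau_n\to0$, and $k_n\tau_n\to t\in[0,\infty)$. If $t=0$, assume that $u_0\in L^1$. We must find a subsequence along which $\bar P_{\tau_n}^{k_n}u_0$ converges in $L^1$. For $s>0$ let $v_n(s)$ be the PDF of $X^n_s=X_s^{\tau_n}$, and put $\bar u_n(s):=\bar P_{\tau_n}^{\lceil s/\tau_n\rceil}u_0$.
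\smallskip

\noindent\emph{Step 1: Compactness of $v_n$ in space-time.}
By \eqref{kry}, $v_n$ is bounded in $L^{p'}(D_T)$. Define $F^n$ and $G^n$ by
\begin{align*}
 \int_{D_T}\phi F^n&=\frac12\,\E\int_0^T\phi(s,X^n_s)\big(a(X^n_{\kappa(s)})-a(X^n_s)\big)\,ds,\\
 \int_{D_T}\phi\,G^n&=-\E\int_0^T\phi(s,X^n_s)\,b(X^n_{\kappa(s)})\,ds
\end{align*}
for bounded Borel $\phi$. Then $|F^n|+|G^n|\le Cv_n$, and It\^o's formula gives
\[
 \partial_tv_n-\tfrac12\partial_i\partial_j(a_{ij}v_n)=\partial_i\partial_jF^n_{ij}+\partial_iG^n_i\qquad\text{in }\mathcal D'(D_T).
\]
By Lemma \ref{lem lag}, $F^n\to0$ in $L^1$, and hence in $L^r$ by interpolation. Along a subsequence, $v_n\to v$ and $G^n\to G$ weakly in $L^{p'}$. We subtract the limit equation and apply Lemma \ref{lem defect} to $v_n-v$. Since the $v_n(s)$, $s\le T$, form a tight family of PDFs, it follows that $v_n\to v$ in $L^1(D_T)$. By a diagonal argument we may assume this for every $T$.
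\smallskip

\noindent\emph{Step 2: Also $\bar u_n\to v$ in $L^1(D_T)$.}
Let $0<\delta\le\frac12$. For $(1-\delta)\tau\le s\le\tau$, an affine change of variables shows that
\[
 \norm{N(sb(x),sa(x))-N(\tau b(x),\tau a(x))}_1\le C\delta\qquad\text{for all }x.
\]
Therefore $\norm{\bar u_n(s)-\Pi_nv_n(s)}_1\le C\delta$, where $\Pi_nf(s)$ is the average of $f$ over the time interval $[(k-\delta)\tau_n,k\tau_n]$ with $k=\lceil s/\tau_n\rceil$. The operators $\Pi_n:L^1(D_{T+1})\to L^1(D_T)$ have norm at most $1/\delta$. Moreover $\Pi_nf\to f$ for $f\in C_c$, and so for all $f$. Hence $\Pi_nv_n\to v$, and we let $\delta\to0$.
\smallskip

\noindent\emph{Step 3: The case $t>0$.}
Since $\bar P_{\tau_n}$ is a contraction, $s\mapsto\norm{\bar u_n(s+l\tau_n)-\bar u_n(s)}_1$ is non-increasing for every integer $l\ge0$. For large $n$, its value at $k_n\tau_n$ is thus at most its average over $(0,t/2)$. By Step 2, for $h>0$,
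\[
 \limsup_n\max_{0\le l\tau_n\le2h}\big\|\bar P_{\tau_n}^{k_n+l}u_0-\bar P^{k_n}_{\tau_n}u_0\big\|_1
 \le\eps(h),
\]
where $\eps(h):=\frac2t\sup_{0\le h'\le2h}\int_0^{t/2}\norm{v(s+h')-v(s)}_1ds$. The average of $\bar u_n$ over $[k_n\tau_n,k_n\tau_n+h]$ converges in $L^1$ to the average of $v$ over $[t,t+h]$. Consequently,
\[
 \limsup_n\Big\|\bar P^{k_n}_{\tau_n}u_0-\frac1h\int_t^{t+h}v(s)\,ds\Big\|_1\le\eps(h).
\]
As $\eps(h)\to0$ when $h\to0$, the sequence $\bar P^{k_n}_{\tau_n}u_0$ is Cauchy in $L^1$.
\smallskip

\noindent\emph{Step 4: The case $t=0$.}
The set $\mathcal N:=\{f\in L^1:\|\bar P^{k_n}_{\tau_n}f-f\|_1\to0\}$ is a closed subspace of $L^1$, and hence weakly closed. It contains $U_h:=\frac1h\int_0^hv(s)\,ds$ for each $h>0$, by Step 2 and the estimate
\[
 \Big\|(\bar P^{k_n}_{\tau_n}-I)\int_0^h\bar u_n(s)\,ds\Big\|_1
 =\Big\|\int_0^h\big(\bar u_n(s+k_n\tau_n)-\bar u_n(s)\big)\,ds\Big\|_1\le2k_n\tau_n.
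\]
Let $f$ be a Borel function with $|f|\le1$, and let $h\le1\le M$. For the scheme started at $x$, \eqref{kry scaled} and Chebyshev's inequality give
\[
 \frac1h\,\E\int_0^h|f(X_s)-f(x)|\,ds
 \le C\Big(h^{-d/2}\int_{|y-x|\le M\sqrt h}|f(y)-f(x)|^p\,dy\Big)^{1/p}+\frac C{M^2}.
\]
The right hand side does not depend on $\tau$, so its integral against $u_0(x)\,dx$ bounds $|\int f(U_h-u_0)|$. For fixed $M$, the first term is bounded and tends to zero a.e.\ as $h\to0$, by Lebesgue's differentiation theorem. Letting $h\to0$ and then $M\to\infty$, we see that $U_h\to u_0$ weakly in $L^1$. Hence $u_0\in\mathcal N$.
\end{proof}

\section{Proof of Theorem \ref{thm BV}}\label{sec BV}
The proof needs five lemmas. In all of them we assume (A2) and that $b$ and $\sigma$ vanish outside a compact subset of $\Ball_R$. We put $\cO:=\Ball_{R+1}$, write $Db=\nabla b\,dx+D^sb$, denote the columns of $\sigma$ by $\sigma_l$, and define
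\[
 q:=(\dv\sigma_l)_{l\le m},\qquad c:=\dv b-\frac12\sum_l\tr\big((\nabla\sigma_l)^2\big),\qquad\beta:=c+\frac12|q|^2.
\]
Then $q\in L^2$ and $c,\beta\in L^1$. By (A2), $\tr\nabla b=\dv b$ and $\tr D^sb=0$. Integration by parts gives $\int\dv b=0$ and $\int(\dv\sigma_l)^2=\int\tr((\nabla\sigma_l)^2)$, so that
\begin{equation}\label{null}
 \int_\cO\beta=0.
\end{equation}

We use three facts about a function $f\in BV(\Rd;\R^k)$. It is approximately differentiable a.e., with approximate differential $\nabla f$ \cite[Theorem 3.83]{AFP}. The matrix $dD^sf/d|D^sf|$ has rank one $|D^sf|$-a.e., by Alberti's theorem \cite{Al}. Finally, for $x,y$ outside a null set (see \cite[Appendix A]{CDL}),
\begin{equation}\label{maximal}
 |f(x)-f(y)|\le C_d|x-y|\sum_{z\in\{x,y\}}\ \sup_{0<s\le2|x-y|}\frac{|Df|(z+\Ball_s)}{|\Ball_s|}.
\end{equation}

\begin{lem}\label{lem point}
Let $\eta>0$. There are $r\in(0,1)$, invertible matrices $L_0=I,L_1,\dots,L_N$ with $\norm{L_j}\le1$, a smooth partition of unity $\chi_0,\dots,\chi_N$ with bounded derivatives, and Borel functions $g,\gamma:\Rd\to[0,\infty]$ with
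\[
 \gamma\in L^2,\qquad\limsup_{\lambda\to\infty}\lambda|\{g>\lambda\}|\le\eta,
\]
such that for $x\ne y$,
\begin{align}
 |\sigma(x)-\sigma(y)|&\le(\gamma(x)+\gamma(y))\,|x-y|,\label{pt sigma}\\
 |L_j(b(x)-b(y))|&\le(g(x)+g(y))\,|L_j(x-y)|.\label{pt b}
\end{align}
Here \eqref{pt b} is asserted when $x$ and $y$ lie within distance $r$ of a common point of $\supp\chi_j$.
\end{lem}
\begin{proof}
Inequality \eqref{pt sigma} follows from \eqref{maximal} and the maximal inequality in $L^2$. We set $\gamma$ and $g$ equal to $\infty$ on the exceptional null sets.

The matrix $A:=dD^sb/d|D^sb|$ has rank one and trace zero, so $A=\xi\zeta^T$ with orthogonal unit vectors $\xi,\zeta$. For $L=I-(1-s)\xi\xi^T$ and $0<s<1$ we have $\norm L\le1$ and $LAL^{-1}=sA$. Fix $\delta>0$. The set of all such matrices $A$ is compact, so finitely many $L_1,\dots,L_N$ suffice to have $\min_j|L_jAL_j^{-1}|<\delta$ on it. By inner regularity there are disjoint compact sets $K_j$ with $|L_jAL_j^{-1}|<\delta$ on $K_j$, such that $U_0:=\Rd\setminus\bigcup_jK_j$ has $|D^sb|(U_0)\le\delta$. Take disjoint bounded open sets $U_j\supset K_j$, and let $\mu_j$ be the restriction of the measure $|L_jDb\,L_j^{-1}|$ to $U_j$, $0\le j\le N$. If $U_1,\dots,U_N$ are small enough, the singular parts satisfy
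\[
 \sum_{j=0}^N\mu_j^s(\Rd)\le\delta\big(2+|D^sb|(\Rd)\big).
\]
For $j\ge1$ choose $\chi_j\in C_c^\infty(U_j;[0,1])$ equal to one near $K_j$, and put $\chi_0:=1-\sum_{j\ge1}\chi_j$. Each $\supp\chi_j$ has positive distance from the complement of $U_j$. Define
\[
 g_j(x):=C_d\sup_{s>0}\frac{\mu_j(x+L_j^{-1}\Ball_s)}{|L_j^{-1}\Ball_s|},\qquad g:=\max_jg_j.
\]
For small $r$, \eqref{pt b} is \eqref{maximal} for $f=L_jb\circ L_j^{-1}$, since all the ellipsoids involved lie in $U_j$.

The constant in the weak $(1,1)$ inequality is invariant under linear changes of variables. We apply this inequality to $\mu_j$ after removing the absolutely continuous part with density below $\lambda/(2C_d)$. This gives $\limsup_\lambda\lambda|\{g_j>\lambda\}|\le C(d)\mu_j^s(\Rd)$. It remains to sum over $j$ and take $\delta$ small.
\end{proof}

The weight $W$ in the next lemma may be large and may depend on the whole path. This will allow us to select pairs of paths by their final positions.

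\begin{lem}\label{lem log}
For $K>0$ there is a function $\varpi_K$, depending only on $b,\sigma,K,T$, with $\varpi_K(\eps)\to0$ as $\eps\to0$ and with the following property. Let $\xi^1,\xi^2$ be It\^o processes on $[0,T']$, $T'\le T$, of the form
\[
 d\xi^i_t=b(\hat\xi^i_t)\,dt+\sigma(\hat\xi^i_t)\,dB_t
\]
with $\hat\xi^i$ progressively measurable. Let $W$ be a random variable with $0\le W\le\eps^{-d}$ and $\E W\le K$. Assume that for $i=1,2$,
\begin{enumerate}[$(a)$]
\item $\E[Wf(\hat\xi^i_t)]\le K\int f$ for all $t\le T'$ and Borel $f\ge0$,
\item $\sup_{t\le T'}|\xi^i_t-\hat\xi^i_t|\le\eps/2$ on $\{W>0\}$.
\end{enumerate}
Then
\begin{equation}\label{logest}
 \E\Big[W;\ \min_{t\le T'}|\xi^1_t-\xi_t^2|\le\eps,\ \max_{t\le T'}|\xi^1_t-\xi^2_t|\ge\sqrt\eps\,\Big]\le\varpi_K(\eps).
\end{equation}
\end{lem}
\begin{proof}
Fix $\eta>0$ and the objects of Lemma \ref{lem point}, and let $\eps\le r$. In this proof $C$ may depend on $b,\sigma,K,T,\eta$, but not on $\eps$. Put $\Theta:=\log(1/\eps)$ and
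\[
 F(x,z):=\sum_j\chi_j(x)\phi_j(z),\qquad\phi_j(z):=\tfrac12\log(\eps^2+|L_jz|^2).
\]
Since $\sum_j\chi_j=1$ and $|\phi_j-\phi_0|\le C$,
\begin{gather*}
 |F-\phi_0|+|\nabla_xF|+|\nabla_x^2F|\le C,\\
 |\nabla_zF|+|\nabla_x\nabla_zF|\le\frac C{\eps+|z|},\qquad|\nabla^2_zF|\le\frac C{(\eps+|z|)^2}.
\end{gather*}
Let $z_t:=\xi^2_t-\xi^1_t$, and write $dF(\xi^1_t,z_t)=\alpha_t\,dt+dM_t$ by It\^o's formula, where $M$ is a continuous local martingale with $M_0=0$.

We estimate $\alpha$ and $\langle M\rangle$ on $\{W>0\}$. Abbreviate $x=\hat\xi^1_t$, $y=\hat\xi^2_t$, $z=z_t$. Then $|y-x-z|\le\eps$, so $|\sigma(y)-\sigma(x)|\le(\gamma(x)+\gamma(y))(\eps+|z|)$. With $\Xi:=|b|+|\sigma|^2+\gamma^2\in L^1$, the quantity $C(1+\Xi(x)+\Xi(y))$ therefore bounds $d\langle M\rangle_t/dt$ and all terms of $\alpha_t$ except
\[
 \alpha_t':=\sum_j\chi_j(\xi^1_t)\frac{L_jz\cdot L_j(b(y)-b(x))}{\eps^2+|L_jz|^2}.
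\]
It bounds $|\alpha_t'|$ too if $|z|>r/2$. If $|z|\le r/2$, then $x$ and $y$ are within $r$ of $\xi_t^1$, and $|L_j(y-x)|\le|L_jz|+\eps$. Choose $\lambda_0\ge1$ with $\lambda|\{g>\lambda\}|\le2\eta$ for $\lambda\ge\lambda_0$. By \eqref{pt b},
\[
 |\alpha'_t|\le\min\Big\{2g(x)+2g(y),\frac{|b(x)|+|b(y)|}\eps\Big\}\le4\lambda_0+g_\eps(x)+g_\eps(y),
\]
where
\[
 g_\eps:=2\big(\min\{g,\eps^{-d-1}\}-\lambda_0\big)^++\eps^{-1}\big(|b|-\eps^{-d}\big)^+.
\]
The last term is at most $|b|^{1+1/d}$, which is integrable by Sobolev's inequality. Hence $\int g_\eps\le4(d+1)\eta\Theta+C$. With $V:=\int_0^{T'}|\alpha_t|\,dt$, assumption $(a)$ gives
\[
 \E[WV]\le8(d+1)KT\eta\,\Theta+C,\qquad\E[W\langle M\rangle_{T'}]\le C.
\]

On the event in \eqref{logest}, the oscillation of $F(\xi^1_t,z_t)$ is at least $\Theta/2-C$. For small $\eps$ this forces $V\ge\Theta/8$ or $\max|M|\ge\Theta/8$. By the exponential martingale inequality,
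\[
 \Prob\big(\max|M|\ge\Theta/8,\ \langle M\rangle_{T'}\le\sqrt\Theta\big)\le2\exp(-\Theta^{3/2}/128).
\]
Using Markov's inequality and $W\le e^{d\Theta}$, we bound the left hand side of \eqref{logest} by
\[
 64(d+1)KT\eta+C\Theta^{-1/2}+2\exp\big(d\Theta-\Theta^{3/2}/128\big).
\]
This bound is uniform over all admissible data. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

Next we study one step of the scheme. For $w\in\R^m$ put
\[
 \Phi_w(x):=x+\tau b(x)+\sigma(x)w,\qquad H_w:=\tau\nabla b+\sum_lw_l\nabla\sigma_l,\qquad J_w:=\det(I+H_w).
\]
If $f_1\in L^1(\Rd)$, $f_2\in L^2(\Rd)$, $\zeta\in L^2(\Prob)$ and $\delta>0$, then Markov's inequality and dominated convergence give
\begin{equation}\label{tail}
 \E\big|\{\tau|f_1|+\sqrt\tau|\zeta||f_2|>\delta\}\big|=o(\tau)\qquad\text{as }\tau\to0.
\end{equation}

\begin{lem}\label{lem step}
For each $\tau$ there is a Borel subset of $\cO\times\R^m$ whose sections $G_w\subset\cO$ have the following properties. In $(b)$ and $(c)$, $w$ has law $N(0,\tau I)$ and $\tau\to0$.
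\begin{enumerate}[$(a)$]
\item $|H_w|\le\frac18$ on $G_w$, the map $\Phi_w:G_w\to\cO$ is injective, and
\[
 \int_Ef(\Phi_w(x))J_w(x)\,dx=\int_{\Phi_w(E)}f\qquad\text{for Borel $E\subset G_w$ and $f\ge0$.}
\]
\item $\E|\cO\setminus G_w|=o(\tau)$.
\item On $\cO$ we have
\[
 \one_{G_w}\log J_w=q\cdot w+\tau c_\tau+e_\tau(\cdot,w),\qquad\E[\one_{G_w}J_w]=1+\tau\beta_\tau,
\]
where $c_\tau\to c$ and $\beta_\tau\to\beta$ in $L^1(\cO)$, $\E e_\tau(x,w)=0$, and $\E\int_\cO e_\tau^2=o(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\eta$ and the objects of Lemma \ref{lem point}. Let $\delta:=\min\{r/4,\min_j(8\|L_j^{-1}\|)^{-1}\}$ and
\[
 G_w:=\cO\cap\big\{\tau g\le\tfrac18\big\}\cap\big\{\tau(|b|+|\nabla b|)+|w|(|\sigma|+|\nabla\sigma|+\gamma)\le\delta\big\}.
\]
Points of $G_w$ move by at most $r/4$, and points outside $\Ball_R$ do not move. So $\Phi_w(G_w)\subset\cO$. For $x,y\in G_w$ there is $j$ with
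\[
 \big|L_j\big(\Phi_w(x)-\Phi_w(y)-(x-y)\big)\big|\le\tfrac12|L_j(x-y)|.
\]
Indeed, if $|x-y|>r$ take $j=0$. Otherwise take $j$ with $x\in\supp\chi_j$ and use \eqref{pt sigma} and \eqref{pt b}. Thus $\Phi_w$ is injective and Lipschitz on $G_w$. Its approximate differential is $I+H_w$ a.e., and the area formula gives $(a)$. By \eqref{tail}, $\limsup_{\tau\to0}\tau^{-1}\E|\cO\setminus G_w|\le8\eta$. We get $(b)$ by letting $\eta=\eta(\tau)$ tend to zero slowly enough.

For $(c)$, write $G=G_w$, $H=H_w=H'+H''$ with $H'=\tau\nabla b$, and $w=\sqrt\tau\zeta$. Let $F(H)$ be either $\log\det(I+H)$ or $\det(I+H)-1$. On $G$ we have $|H'|+|H''|\le\frac18$, and hence
\begin{multline*}
 \big|F(H)-\tr H-\tfrac12F''(0)(H'',H'')\big|\\
 \le C\tau\big(|\nabla b|+|\zeta|^2|\nabla\sigma|^2\big)\min\{1,|H'|+|H''|\}.
\end{multline*}
The right hand side is $o(\tau)$ in $L^1(dx\,d\Prob)$ by dominated convergence. By $(b)$ and the Cauchy-Schwarz inequality,
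\[
 \E\int_{\cO\setminus G}\big(1+|H'|+|H''|+|H''|^2\big)=o(\tau).
\]
Since $\tr H''=q\cdot w$ has mean zero, it follows that
\[
 \tau^{-1}\E[\one_GF(H)]\to\dv b+\frac12\sum_lF''(0)(\nabla\sigma_l,\nabla\sigma_l)\qquad\text{in }L^1(\cO).
\]
The limit is $c$ for the first choice of $F$ and $\beta$ for the second. With $(b)$, this proves the claims on $c_\tau:=\tau^{-1}\E[\one_G\log J_w]$ and on $\beta_\tau$. Finally, $e_\tau$ is $\one_G\log J_w-\tr H''$ minus its mean, so
\[
 \E\int_\cO e_\tau^2\le C\,\E\int_G\big(|H'|^2+|H''|^4\big)+C\,\E\int_{\cO\setminus G}|H''|^2=o(\tau)
\]
by the same estimates.
\end{proof}

We now run the scheme from all $x\in\cO$ with the same Brownian motion. Let $X^x$ be the scheme started at $x$, and put $x_k:=X^x_{k\tau}$ and $w_k:=B_{(k+1)\tau}-B_{k\tau}$. A point is discarded when it makes a bad step or when its Jacobian leaves $[1/e,e]$. Precisely, let $\cA_0:=\cO$, $\ell_0:=0$, and
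\begin{align*}
 \ell_{k+1}(x)&:=\ell_k(x)+\one_{\cA_k}(x)\big(\one_{G_{w_k}}\log J_{w_k}\big)(x_k),\\
 \cA_{k+1}&:=\{x\in\cA_k:\ x_k\in G_{w_k},\ |\ell_{k+1}(x)|\le1\}.
\end{align*}
The map $x\mapsto x_k$ is injective on $\cA_k$, and we call its image $\cI_k\subset\cO$. Both sets are sections of Borel sets in the variables $(x,w_0,\dots,w_{k-1})$, since injective Borel images of Borel sets are Borel. By Lemma \ref{lem step}$(a)$ and induction, for every realisation of $B$ and every Borel $f\ge0$,
\begin{equation}\label{cov}
 \int_{\cA_k}f(x_k)e^{\ell_k(x)}dx=\int_{\cI_k}f,\qquad\text{and hence}\qquad\int_{\cA_k}f(x_k)\,dx\le3\int_\cO f.
\end{equation}
Let $\cA_k^\eps$ be the set of $x\in\cA_k$ with $\sup_{t\le k\tau}|X^x_t-X^x_{\kappa(t)}|\le\eps/2$. Applying \eqref{cov} and \eqref{tail} at each step, we see that for fixed $\eps$,
\begin{equation}\label{osc}
 \max_{k\tau\le1}\E|\cA_k\setminus\cA_k^\eps|\to0\qquad\text{as }\tau\to0.
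\end{equation}

Given $\eta\in(0,1)$, choose $q',c'\in C_c$ with $\norm{q-q'}_{L^2}^2+\norm{c-c'}_1\le\eta$. Then $\ell_k=S_k+D_k+M_k$, where
\begin{align*}
 S_k(x)&:=\sum_{i<k}\one_{\cA_i}(x)\big(q'(x_i)\cdot w_i+\tau c'(x_i)\big),\\
 D_k(x)&:=\sum_{i<k}\one_{\cA_i}(x)\,\tau(c_\tau-c')(x_i),\\
 M_k(x)&:=\sum_{i<k}\one_{\cA_i}(x)\big((q-q')(x_i)\cdot w_i+e_\tau(x_i,w_i)\big).
\end{align*}
For a.e.\ $x$, $M_k(x)$ is a square integrable martingale. Let $h\le1$. By \eqref{cov}, Lemma \ref{lem step}$(c)$, and the inequalities of Doob and Burkholder, as $\tau\to0$,
\begin{equation}\label{SDM}
 \E\int_\cO\max_{k\tau\le h}\big(|D_k|+|M_k|^2\big)\le C\eta h+o(1),\qquad\E\max_{k\tau\le h}|S_k(x)|^4\le C_\eta h^2,
\end{equation}
where $C$ does not depend on $\eta$.

\begin{lem}\label{lem vol}
Let
\[
 \omega(h):=\limsup_{\tau\to0}\max_{k\tau\le h}\E\big(|\cO\setminus\cA_k|+|\cO\setminus\cI_k|\big).
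\]
Then $\omega(h)=o(h)$ as $h\to0$.
\end{lem}
\begin{proof}
By \eqref{cov} and Lemma \ref{lem step}$(b)$, the points discarded at step $i$ because $x_i\notin G_{w_i}$ have expected measure $o(\tau)$, uniformly in $i$. For every other discarded point, one of $|S|,|D|,|M|$ has exceeded $\frac13$. So \eqref{SDM} gives
\[
 \limsup_{\tau\to0}\max_{k\tau\le h}\E|\cO\setminus\cA_k|\le C\eta h+C_\eta h^2.
\]
As $\eta$ is arbitrary, the left hand side is $o(h)$.

Next let $V_k:=\E|\cO\setminus\cI_k|$. By \eqref{cov},
\[
 |\cI_{k+1}|=\int_{\cA_{k+1}}\big(\one_{G_{w_k}}J_{w_k}\big)(x_k)\,e^{\ell_k(x)}dx
 \ge\int_{\cI_k}\one_{G_{w_k}}J_{w_k}-C|\cA_k\setminus\cA_{k+1}|.
\]
The set $\cI_k$ is independent of $w_k$, and $\int_{\cI_k}\beta=-\int_{\cO\setminus\cI_k}\beta$ by \eqref{null}. Hence Lemma \ref{lem step}$(c)$ gives, for every $\lambda>0$,
\[
 V_{k+1}\le(1+\lambda\tau)V_k+\tau\norm{(\beta-\lambda)^+}_1+\tau\norm{\beta_\tau-\beta}_{L^1(\cO)}+C\,\E|\cA_k\setminus\cA_{k+1}|.
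\]
Since $V_0=0$, for $k\tau\le h$ we obtain
\[
 V_k\le e^{\lambda h}\big(h\norm{(\beta-\lambda)^+}_1+C\,\E|\cO\setminus\cA_k|\big)+o(1).
\]
Divide by $h$, and let $\tau\to0$, $h\to0$ and $\lambda\to\infty$, in this order.
\end{proof}

For $u\in L^1(\cO)$ define $Q_{\tau,k}u\in L^1(\cO)$ by
\[
 \int f\,Q_{\tau,k}u=\E\int_{\cA_k}f(x_k)u(x)\,dx.
\]
This is a positive contraction, and by \eqref{cov}, $0\le u\le K$ implies $Q_{\tau,k}u\le3K$. The next lemma shows that weak limits of these densities are strong limits up to an error $o(h)$.

\begin{lem}\label{lem short}
Let $0\le u\le K$ on $\cO$, $\tau_n\to0$, and $k_n\tau_n\le h\le1$. If $Q_{\tau_n,k_n}u\to v$ weakly-$*$ in $L^\infty(\cO)$, then
\[
 \limsup_n\norm{Q_{\tau_n,k_n}u-v}_1\le CK\omega(h)
\]
with an absolute constant $C$.
\end{lem}
\begin{proof}
We may take $K=1$. We write $k=k_n$ and extend functions by zero outside $\cO$. Let $\varrho_\eps:=\one_{\Ball_\eps}/|\Ball_\eps|$. For a random function $\psi$ put
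\[
 [\psi]_\eps:=\E\iint\varrho_\eps(x-y)|\psi(x)-\psi(y)|\,dx\,dy\ \ge\ \E\norm{\psi-\varrho_\eps*\psi}_1.
\]

\noindent\emph{Step 1: Points that are close at either end are close throughout.}
Let $\mathcal S_\eps$ be the set of $(x,y)\in\cA_k\times\cA_k$ with $\max_{l\le k}|x_l-y_l|\ge\sqrt\eps$. We claim that for $i=0$ and for $i=k$,
\begin{equation}\label{pairs}
 \lim_{\eps\to0}\limsup_n\E\iint_{\mathcal S_\eps}\varrho_\eps(x_i-y_i)\,dx\,dy=0.
\end{equation}
By \eqref{cov},
\begin{equation}\label{marg}
 \int_{\cA_k}\varrho_\eps(x_i-y_i)\,dy\le3\qquad\text{for every }x.
\end{equation}
In view of \eqref{osc}, we may thus restrict \eqref{pairs} to $x,y\in\cA_k^\eps$. Let $x,y$ be independent, uniformly distributed on $\cO$, and independent of $B$. Apply Lemma \ref{lem log} on $[0,k\tau]$ to $X^x$ and $X^y$, with
\[
 W=|\Ball_1|\,\varrho_\eps(x_i-y_i)\one_{\{x,y\in\cA_k^\eps\}}.
\]
By \eqref{marg} and \eqref{cov}, its hypotheses hold with a constant depending only on $d$ and $R$. This proves \eqref{pairs}.
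\smallskip

\noindent\emph{Step 2: The density as a function of the initial point.}
Let $\psi:=\one_{\cA_k}ue^{-\ell_k}$, so that $0\le\psi\le3$. We claim that
\begin{equation}\label{psi}
 \limsup_{\delta\to0}\limsup_n[\psi]_\delta\le6\omega(h).
\end{equation}
Pairs outside $\cA_k\times\cA_k$ contribute at most $6\,\E|\Ball_{R+1+\delta}\setminus\cA_k|$. Pairs in $\mathcal S_\delta$ contribute nothing in the limit, by \eqref{pairs} with $i=0$. For the remaining pairs,
\[
 |\psi(x)-\psi(y)|\le3|u(x)-u(y)|+3|\ell_k(x)-\ell_k(y)|.
\]
We have $[u]_\delta\to0$, and by \eqref{SDM} the parts $D_k$ and $M_k$ of $\ell_k$ contribute at most $C\sqrt\eta+o(1)$. For these pairs, $S_k(x)-S_k(y)$ equals
\[
 \sum_{i<k}\one_{\{|x_i-y_i|<\sqrt\delta\}}\Big(\big(q'(x_i)-q'(y_i)\big)\cdot w_i+\tau\big(c'(x_i)-c'(y_i)\big)\Big).
\]
The coefficients in this sum are adapted, and $q',c'$ are uniformly continuous. So its $L^2(\Prob)$ norm tends to zero as $\delta\to0$, uniformly in $x,y,n$. Since $\eta$ is arbitrary, \eqref{psi} follows.
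\smallskip

\noindent\emph{Step 3: The density as a function of the final point.}
Define $\rho(x_k):=\psi(x)$ for $x\in\cA_k$, and $\rho:=0$ outside $\cI_k$. By \eqref{cov}, $Q_{\tau_n,k}u=\E\rho$ and
\[
 [\rho]_\eps\le6\,\E|\Ball_{R+1+\eps}\setminus\cI_k|
 +9\,\E\iint_{\cA_k\times\cA_k}\varrho_\eps(x_k-y_k)|\psi(x)-\psi(y)|\,dx\,dy.
\]
In the last expectation we replace $\psi$ by $\varrho_\delta*\psi$, which has values in $[0,3]$ and Lipschitz constant $C/\delta$. Pairs outside $\mathcal S_\eps$ have $|x-y|<\sqrt\eps$. So by \eqref{marg}, that expectation is at most
\[
 6[\psi]_\delta+3\,\E\iint_{\mathcal S_\eps}\varrho_\eps(x_k-y_k)\,dx\,dy+\frac{C\sqrt\eps}\delta.
\]
Let $n\to\infty$, $\eps\to0$ and $\delta\to0$, in this order. By \eqref{pairs} with $i=k$ and \eqref{psi},
\[
 \limsup_{\eps\to0}\limsup_n[\rho]_\eps\le330\,\omega(h).
\]
Finally,
\[
 \norm{Q_{\tau_n,k}u-v}_1\le[\rho]_\eps+\norm{\varrho_\eps*(Q_{\tau_n,k}u-v)}_1+\norm{\varrho_\eps*v-v}_1.
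\]
The second term tends to zero as $n\to\infty$ by bounded convergence, and the third as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm BV}]
Now $b$ and $\sigma$ satisfy only (A2). Let $\tau_n\to0$, $k_n\tau_n\le T$ and $k_n\tau_n\to t$. By Remark \ref{rem soft}$(b)$, it suffices to prove that $\bar P^{k_n}_{\tau_n}u_0\to u(t)$. We construct the schemes on the space $(\Omega,(\mathcal F_s),\Prob)$ that carries $Y$ and $B$, with $Z=Y_0$.
\smallskip

\noindent\emph{Step 1: Localisation.}
Fix $\eta>0$. We claim that there are a stopping time $\theta$ and constants $K,R_0\ge1$ such that
\[
 \Prob(\theta\le T)\le\eta,\qquad|Y_s|\le R_0\ \text{ for }s<\theta,\qquad\nu_s:=\Prob(s<\theta,\,Y_s\in\cdot\,)\le K\,dx
\]
for all $s\le T$. Take $\Omega'$ from Definition \ref{def reg} with $\eta/4$ in place of $\eta$. Let $\theta'$ be the first time at which the right continuous martingale $\Prob(\Omega'|\mathcal F_s)$ is at most $\frac12$. By Doob's inequality, $\Prob(\theta'\le T)\le\eta/2$. Also $\Prob(s<\theta',Y_s\in E)\le2\Prob(\Omega'\cap\{Y_s\in E\})$. We take for $\theta$ the minimum of $\theta'$ and the exit time of $Y$ from a large ball.

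Multiply the coefficients by a smooth compactly supported function equal to one on $\Ball_{R_0+2}$. The preceding lemmas apply to the resulting pair $(\tilde b,\tilde\sigma)$, and $\cA_k,Q_{\tau,k},\omega$ refer to this pair. The process
\[
 \tilde Y_s:=Z+\int_0^s\tilde b(Y_{s'})\,ds'+\int_0^s\tilde\sigma(Y_{s'})\,dB_{s'}
\]
equals $Y$ before $\theta$. In Lemma \ref{lem log} we will use $(\xi^1,\hat\xi^1)=(\tilde Y,Y)$, or a time shift of this pair.
\smallskip

\noindent\emph{Step 2: One block of steps.}
Let $N>2T$ be an integer, $h:=2T/N$, and $t_j:=jt/N$. Write $k_n=l_{n,1}+\dots+l_{n,N}$ with $l_{n,j}=\lceil t/(N\tau_n)\rceil$ for $j<N$. Then $l_{n,j}\tau_n\to t/N$ for all $j$. For large $n$ we also have $0\le l_{n,j}\tau_n\le h$ and $t_{j-1}+l_{n,j}\tau_n\le T$. Put $Q_{n,j}:=Q_{\tau_n,l_{n,j}}$. We claim that
\begin{equation}\label{block}
 \limsup_n\big\|(\nu_{t_j}-Q_{n,j}\nu_{t_{j-1}})^+\big\|_1\le CK\omega(h).
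\end{equation}

Let $l=l_{n,j}$ and $s_n:=t_{j-1}+l\tau_n$, so $s_n\to t_j$. Run the cut-off scheme from $y:=Y_{t_{j-1}}$ with the Brownian motion $B_{t_{j-1}+\cdot}-B_{t_{j-1}}$, which is independent of $\mathcal F_{t_{j-1}}$. Let $W$ be the indicator of $\{s_n<\theta,\ y\in\cA_l^\eps\}$. By \eqref{cov} and $\nu_s\le K$, Lemma \ref{lem log} applies with the constant $3K$. By \eqref{osc},
\[
 \Prob(s_n<\theta,\ y\notin\cA_l^\eps)\le K\,\E|\cO\setminus\cA_l^\eps|\le K\omega(h)+o(1).
\]
So for a Lipschitz function $0\le f\le1$,
\begin{multline*}
 \int f\,Q_{n,j}\nu_{t_{j-1}}\ge\E[Wf(y_l)]\\
 \ge\E[f(Y_{s_n});s_n<\theta]-K\omega(h)-\varpi_{3K}(\eps)-\operatorname{Lip}(f)\sqrt\eps-o(1).
\end{multline*}
Let $n\to\infty$, using Fatou's lemma, and then let $\eps\to0$. Every weak-$*$ limit point $v$ of $Q_{n,j}\nu_{t_{j-1}}$ thus satisfies $\int f(\nu_{t_j}-v)\le K\omega(h)$ for all such $f$. This means that $\|(\nu_{t_j}-v)^+\|_1\le K\omega(h)$, and Lemma \ref{lem short} gives \eqref{block}.
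\smallskip

\noindent\emph{Step 3: Conclusion.}
Let $\pi_n:=Q_{n,N}\cdots Q_{n,1}\nu_0$. The $Q_{n,j}$ are positive contractions, so \eqref{block} gives
\begin{equation}\label{sum}
 \limsup_n\norm{(\nu_t-\pi_n)^+}_1\le\delta_N:=CKN\omega(2T/N).
\end{equation}
By Lemma \ref{lem vol}, $\delta_N\to0$ as $N\to\infty$ for fixed $\eta$.

It remains to remove the cut-off. Let $\tilde X$ be the cut-off scheme started at $Z$. Let $\Sigma_n$ be the event that $\theta>0$ and that $\tilde X$ is not discarded in any of the $N$ consecutive blocks of $l_{n,j}$ steps, where $\ell$ is reset to zero at the start of each block. Then $\pi_n=\Prob(\Sigma_n,\,\tilde X_{k_n\tau_n}\in\cdot\,)$, and \eqref{sum} gives $\liminf_n\Prob(\Sigma_n)\ge1-\eta-\delta_N$. By \eqref{cov},
\[
 \Prob(\Sigma_n,\,\tilde X_{\kappa(s)}\in\cdot\,)\le3^NK\,dx\qquad\text{for }s\le k_n\tau_n.
\]
Apply Lemma \ref{lem log} to $\tilde Y$ and $\tilde X$, with $W$ the indicator of
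\[
 \Sigma_n\cap\{\theta>T\}\cap\Big\{\sup_{s\le k_n\tau_n}|\tilde X_s-\tilde X_{\kappa(s)}|\le\eps/2\Big\}.
\]
By \eqref{osc} in each block, the last condition removes only probability $o(1)$ from $\Sigma_n$. Letting $n\to\infty$ and then $\eps\to0$, we obtain
\[
 \liminf_n\Prob\Big(\theta>T,\ \sup_{s\le k_n\tau_n}|\tilde X_s-Y_s|<1\Big)\ge1-2\eta-\delta_N.
\]
On this event $\tilde X$ stays in $\Ball_{R_0+1}$ and so coincides with $X^{\tau_n}$. Hence
\[
 \limsup_n\big\|(\pi_n-\bar P_{\tau_n}^{k_n}u_0)^+\big\|_1\le2\eta+\delta_N.
\]
We combine this with \eqref{sum} and $\norm{u(t)-\nu_t}_1\le\eta$. Since $u(t)$ and $\bar P_{\tau_n}^{k_n}u_0$ are probability measures,
\[
 \limsup_n\big\|u(t)-\bar P_{\tau_n}^{k_n}u_0\big\|_1
 =2\limsup_n\big\|(u(t)-\bar P_{\tau_n}^{k_n}u_0)^+\big\|_1\le6\eta+4\delta_N.
\]
The theorem follows by letting $N\to\infty$ and then $\eta\to0$.
\end{proof}

\appendix
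\section{Convergence of Paths without Convergence of PDFs}
In both examples $d=1$, $\sigma=0$, and $u_0=\one_{[0,1]}$.

\begin{exam}\label{ex cantor}
Let $\phi$ be a strictly increasing concave modulus of continuity with $\phi(r)/r\to\infty$ as $r\to0$. Define $r_k$ by $\phi(r_k)=2^{-k}\phi(1)$. Then $r_0=1$, $r_{k+1}\le r_k/2$ by concavity, and $2^kr_k\to0$. Starting from $[1,2]$, replace each interval of length $r_k$ by its two end subintervals of length $r_{k+1}$. This yields a compact null set $F$, and a probability measure $\mu$ on $F$ that gives mass $2^{-k}$ to each interval of generation $k$. An interval $I$ with $r_{k+1}<|I|\le r_k$ meets at most three of these, so $\mu(I)\le6\phi(|I|)/\phi(1)$. Hence
\[
 b(x):=1+\mu((-\infty,x])
\]
is non-decreasing, has values in $[1,2]$, and has modulus of continuity $C\phi$.

Since $b$ is continuous and positive, \eqref{sde} has a unique solution, given by $\int_Z^{Y_t}dx/b(x)=t$, and the Euler paths converge to it uniformly on $[0,T]$. Its PDF satisfies $u(t,Y_t)=b(Z)/b(Y_t)\le1$, so it is regular. At time $2$ we have $Y_2\ge2$, and $u(2)=\frac12$ on an interval of length $2$.

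The map $x\mapsto x+\tau b(x)$ is injective, and it is a translation on each component of $\R\setminus F$. Therefore $\bar P_\tau$ maps indicator functions to indicator functions. It follows that
\[
 \big\|\bar P_\tau^ku_0-u(2)\big\|_1\ge1\qquad\text{for all $\tau$ and $k$.}
\]
\end{exam}

\begin{exam}\label{ex sink}
The drift $b(x)=-\operatorname{sgn}(x)\sqrt{|x|}$ satisfies (A2). It is continuous and decreasing, so the solution is unique and the Euler paths converge to it. Here $Y_2=0$ almost surely. Outside a finite set, the map $x\mapsto x+\tau b(x)$ is smooth with non-zero derivative. So $\bar P^k_\tau u_0$ is absolutely continuous, and its distance from the law of $Y_2$ is always $2$.
\end{exam}

\section{Proof of Proposition \ref{prop rate}}\label{app rate}
Let $J$ be a random positive integer with $\Prob(J\ge n)\ge\eps_n+2^{-n}$ for all large $n$. Let $U$ be independent of $J$, with a smooth compactly supported PDF, and put $Z:=4^J+U$. The PDF $u_0$ of $Z$ is a mixture of translates of that of $U$, so it has the required smoothness.

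Let $\alpha:=e^{\lambda t}$ and $\alpha_n:=(1+\lambda t/n)^n$. Solving the two linear equations, we get
\[
 Y_t=\alpha4^J+V,\qquad X^{t/n}_t=\alpha_n4^J+V_n,\qquad\E V^2+\E V_n^2\le C.
\]
Define $F_n:=\bigcup_{j\ge n}[\alpha4^j-2^j,\alpha4^j+2^j]$. By Chebyshev's inequality,
\[
 \Prob(Y_t\in F_n)\ge\Prob(J\ge n)-C4^{-n}.
\]
Since $n(\alpha-\alpha_n)\to\frac12\lambda^2t^2\alpha>0$, there is $c_0>0$ such that $\alpha/2\le\alpha_n\le\alpha-c_0/n$ for large $n$. Treating $i=j$ and $i\ne j$ separately, we find that for large $n$,
\[
 |\alpha_n4^i-\alpha4^j|\ge\frac{c_04^j}n\ge2^{j+1}\qquad\text{for all $i\ge1$ and $j\ge n$.}
\]
Thus $X_t^{t/n}\in F_n$ implies $|V_n|\ge2^n$, which has probability at most $C4^{-n}$. For large $n$ we conclude that
\[
 \big\|\bar P^n_{t/n}u_0-u(t)\big\|_1\ge\Prob(Y_t\in F_n)-\Prob\big(X_t^{t/n}\in F_n\big)\ge\eps_n+2^{-n}-2C4^{-n}\ge\eps_n.
\]
This proves the proposition.\qed

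\end{document}
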